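# Next-Step Certificates and Non-Universality of Lipschitz Recurrent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network can be given a guaranteed Lipschitz constant by making each of its layers nonexpansive. For feedforward networks and the Euclidean norm, this restriction has recently been shown to cost nothing: every nonexpansive map is a limit of such networks. We settle the corresponding problem for models that process sequences causally, such as recurrent equilibrium networks and spectrally normalized causal convolutional networks. Here the answer is negative, regardless of width, depth and activation. Indeed, approximating a causal operator on $T$ time steps may require a certified Lipschitz constant that is $\sqrt T$ times the true one, and this factor is optimal. The proof resembles an argument from quantitative modal logic, by which next-step operators that retain enough distance are forced to be affine. We then characterize the approximable operators by a strengthened inductive invariant. In a case study on time-invariant scalar systems with memory $N$, we place the worst-case factor between $\Omega(\sqrt{N/\log N})$ and $\sqrt N$, and we obtain systems of finite gain that cannot be approximated under any finite certified bound.

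## 1 Introduction

While the Lipschitz constant of a neural network is hard to compute, it is easy to bound by construction: a composite of nonexpansive layers is nonexpansive. Bounds of this kind are used for robustness guarantees and for estimating Wasserstein distances [1, 9]. For models that read and write sequences, the Euclidean Lipschitz constant is known as the *incremental $\ell_2$-gain*, and it governs stability in feedback loops. It is enforced one time step at a time, by a quadratic storage function on the internal state, as in recurrent equilibrium networks [15] and Lipschitz-bounded one-dimensional convolutional networks [14].

The basic question about any such scheme is whether it is *universal*, that is, whether every map with a given Lipschitz constant can be approximated by models certified to have that same constant. For feedforward networks with spectral norm constraints, this question was raised by Anil, Lucas and Grosse [1], and was recently answered positively by Goujon [6] and by Murari, Furuya and Schönlieb [11]. For recurrent models, less is known. Recurrent equilibrium networks approximate all contracting Lipschitz systems [18], but that result does not preserve the Lipschitz bound. Whether the bound can be preserved, or at least preserved up to a constant factor, has to our knowledge remained open. The feedforward results do not decide this, since the networks they provide may look at future inputs.

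Our first main result is that the bound cannot be preserved, and we determine the loss exactly: *on $T$ time steps, the worst-case ratio between certified and true gain is $\sqrt T$* (Theorem 3.2). The lower bound allows arbitrary nonlinear cells, arbitrary coordinates on the state space, and states of infinite dimension.

This result is an analogue of the impossibility theorem in the work of Forster et al. [5] on behavioural metrics, which asks when a distance on traces can be recovered from formulae composed of nonexpansive next-step operators. Their impossibility proof has two parts. First, formulae that keep two states at almost full distance leave no slack on mixtures of these states, and this forces the operators to be affine. Second, affine operators are defeated by two distributions supported on the two diagonals of a square of two-letter traces. A recurrent cell is also a nonexpansive next-step operator. We show that a cell that retains both diagonals of a square must be affine on that square, so that it cannot also emit the parity of the corner. To get from this two-step obstruction to the factor $\sqrt T$, we repeat it along a chain of nested lattices. The lattices are rotated against each other in such a way that the true gain stays close to $1$.

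Our second result is positive, and parallels the other main idea of [5], which is to strengthen the property that is propagated from one depth to the next. We show that an operator is a limit of spectrally normalized causal ReLU networks if and only if its gain bound can be strengthened to a storage inequality in Hilbert space (Theorem 6.1). Finally, we treat time-invariant systems with one scalar input and one scalar output, where we determine the loss up to a factor $O(\sqrt{\log N})$ for memory $N$ (Theorem 7.1). Full proofs are given in the appendix.

**Related Work.** Earlier results on Lipschitz-constrained feedforward networks concern other matrix norms [1], spline activations [12], and scalar-valued residual networks [10]. We use the feedforward theorem of [6] in our positive results only. Approximation of systems with fading memory, without control of the gain, goes back to Boyd and Chua [3]. Storage functions are due to Willems [19]. For linear systems they can be taken to be quadratic; for nonlinear systems, Sepulchre, Chaffey and Forni [16] discuss whether the limited reach of incremental storage functions is fundamental. It is well known that a given realization of a system may lack a quadratic storage function. Our result excludes all realizations of all nearby systems at once.

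Our pattern of argument resembles that of [5]; no theorem of that paper is needed. The use of the quadrilateral inequality as an obstruction to Hilbert space embeddings is due to Enflo [4], and iterating it across scales is familiar from lower bounds for diamond graphs [13]. The incoherence property that we require of our lattices is an uncertainty relation for random bases, in the spirit of [7].

## 2 Preliminaries

We write $|\cdot|$ for the norm of a Euclidean or Hilbert space, and equip products of such spaces with the Euclidean product norm. We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_\infty$ for the maximum norm. A map is *nonexpansive* if it is $1$-Lipschitz. Any four points of a Hilbert space satisfy
$$|p-q|^2+|q-r|^2+|r-s|^2+|s-p|^2=|p-r|^2+|q-s|^2+|p-q+r-s|^2. \tag{2.1}$$
The last term vanishes precisely when $p,q,r,s$ is an affine image of a square. Dropping this term gives the *quadrilateral inequality*: the squared sides sum to at least the squared diagonals.

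**Causal operators.** Fix a *horizon* $T$ and a domain $U=U_1\times\dots\times U_T$, with nonempty sets $U_t\subseteq\mathbb R^{n_t}$. For $u\in U$, we put $u_{\le t}=(u_1,\dots,u_t)$. When two inputs $u,u'$ are understood, we write $\Delta\varphi=\varphi(u)-\varphi(u')$ and $\Delta u_t=u_t-u_t'$.

**Definition 2.1.** An operator $F=(F_1,\dots,F_T)\colon U\to\mathbb R^{m_1}\times\dots\times\mathbb R^{m_T}$ is *causal* if each $F_t(u)$ depends only on $u_{\le t}$. Its *gain* $\operatorname{Lip}(F)$ is its Lipschitz constant.

Since $U$ is a product, two inputs can be made to agree after time $t$. Hence causal operators satisfy $\sum_{s\le t}|\Delta F_s|^2\le\operatorname{Lip}(F)^2\,|\Delta u_{\le t}|^2$ for every $t$.

**Certificates.** The next definition isolates what the existing architectures have in common.

**Definition 2.2.** A *$\gamma$-certificate* for a causal operator $F$ consists of maps $x_0,\dots,x_T$ from $U$ to Hilbert spaces such that $x_0$ is constant, $x_t$ depends only on $u_{\le t}$, and
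$$|\Delta x_t|^2+|\Delta F_t|^2\le|\Delta x_{t-1}|^2+\gamma^2|\Delta u_t|^2 \tag{2.2}$$
for all $u,u'\in U$ and $1\le t\le T$. The *certified gain* $\Gamma(F)$ is the infimum of all $\gamma$ for which $F$ has a $\gamma$-certificate.

Summing (2.2) over $t$ shows that $\operatorname{Lip}(F)\le\Gamma(F)$. Both quantities are absolutely homogeneous in $F$, and both are unchanged by the *rescaling* $F\mapsto\lambda F(\cdot/\lambda)$ for $\lambda>0$. Neither increases when $F$ is restricted to a smaller product domain.

**Example 2.3.**

1. A *state-space model* has a fixed initial state $z_0$ and computes a new state $z_t$ and an output $y_t$ from $(z_{t-1},u_t)$. It has *quadratic storage with bound $\gamma$* if there are positive semidefinite matrices $P_t$ such that
$$\Delta z_t^\top P_t\,\Delta z_t+|\Delta y_t|^2\le\Delta z_{t-1}^\top P_{t-1}\,\Delta z_{t-1}+\gamma^2|\Delta u_t|^2 .$$
In this case, $x_t=P_t^{1/2}z_t$ is a $\gamma$-certificate. This is how the gain of recurrent equilibrium networks is certified [15].

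2. In a *causal network*, the coordinates of every layer are grouped into $T$ blocks, one for each time step. The network alternates between affine maps, whose linear parts are block lower triangular of spectral norm at most $1$, and nonexpansive activations that act separately on each block. This covers spectrally normalized masked networks and causal convolutional networks, as well as stacks of nonexpansive linear state-space layers with pointwise nonlinearities. Every causal network has a $1$-certificate.

Certificates survive passage to limits, so that lower bounds on $\Gamma$ are inapproximability results:

**Lemma 2.4 (Compactness).** *Let $F$ be causal and $\gamma\ge0$. Suppose that for every finite product $V\subseteq U$ and every $\delta>0$, some causal operator $G$ on $V$ has a $(\gamma+\delta)$-certificate and satisfies $|G-F|\le\delta$ on $V$. Then $F$ has a $\gamma$-certificate.*

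In particular, the infimum defining $\Gamma(F)$ is attained if it is finite.

**Feedforward networks.** By Kirszbraun's theorem [8], a nonexpansive map from a subset of $\mathbb R^n$ to $\mathbb R^m$ extends nonexpansively to all of $\mathbb R^n$. We also recall the feedforward universality theorem.

**Theorem 2.5 (Goujon [6]).** *For all $n$ and $m$, every nonexpansive map $\mathbb R^n\to\mathbb R^m$ can be approximated, uniformly on compact sets, by ReLU networks all of whose weight matrices have spectral norm at most $1$.*

## 3 The Cost of Causality

We begin with a finite instance of the obstruction.

**Example 3.1.** Let $T=2$. The first input is a corner $z=(z_1,z_2)\in\{0,1\}^2$ of the unit square, and the second is a switch $c\in\{0,3\}$. Put
$$F_1=\frac{|z_1-z_2|}{\sqrt2},\qquad F_2=\frac{z_1+z_2}{\sqrt2}\ \text{ if }c=0,\qquad F_2=\frac{z_1-z_2}{\sqrt2}\ \text{ if }c=3 .$$
Thus $F$ first reports the parity of the corner, and then its position along a diagonal chosen by the switch. For a fixed switch, $|\Delta F|^2$ equals $1$ on the sides and is at most $2$ on the diagonals. For different switches, $|\Delta F|^2\le5$. So $\operatorname{Lip}(F)=1$.

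Now take a $\gamma$-certificate. By (2.2) for $t=1$, the first cell $J=(x_1,F_1)$ is $\gamma$-Lipschitz. The cell does not know which diagonal will be requested, so (2.2) for $t=2$ gives $|\Delta x_1|^2\ge2$ on both. By (2.1),
$$4\gamma^2\ \ge\ 4+|J(0,0)-J(0,1)+J(1,1)-J(1,0)|^2 .$$
For $\gamma=1$, this forces $J$ to be affine on the square. But its component $F_1$ is not affine, and contributes $2$ to the last term. Hence $\Gamma(F)^2\ge 3/2$.

The mixed difference in this example is, up to a factor, the difference of the expectations of $J$ under the two distributions used in the impossibility proof of [5]. One might still hope that certification loses only a constant factor, or loses nothing on operators defined on the whole input space. Neither is the case:

**Theorem 3.2.** *Let $T\ge1$.*

1. *Every causal operator $F$ with horizon $T$ satisfies $\Gamma(F)\le\sqrt T\cdot\operatorname{Lip}(F)$.*
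2. *For every $\varepsilon>0$ there are $d$ and a causal operator $F\colon\mathbb R^d\times\mathbb R\times\dots\times\mathbb R\to\mathbb R^T$ with horizon $T$ such that $\operatorname{Lip}(F)\le1+\varepsilon$ and $\Gamma(F)\ge\sqrt T$.*

The upper bound comes from storing a separate copy of the input for each output. The theorem thus says that in the worst case, no certified architecture improves on this.

**Corollary 3.3.** *Let $0\le\gamma<\sqrt T$. There are a nonexpansive causal operator $F$ with horizon $T$ and a number $\delta>0$ such that every operator with a $\gamma$-certificate differs from $F$ by more than $\delta$ at some point of the cube $[-1,1]^{d+T-1}$. In particular, the models of Example 2.3 are not universal for any $T\ge2$.*

*Proof sketch (Theorem 3.2).* The first input is a point $p\in\mathbb R^d$. We fix lattices $\Lambda_1\supseteq\dots\supseteq\Lambda_T$, each generated by orthogonal edges of equal length. The input at time $t$ names a coset of $\Lambda_t$, and the output is the parity of $p$ within that coset, multiplied by the edge length.

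We measure the state by its mean squared stretch along the edges of $\Lambda_t$. Emitting the parity uses up one unit of this energy. The edges of $\Lambda_{t+1}$ arise from those of $\Lambda_t$ by repeatedly passing to diagonals, so by (2.1) the energy cannot recover when we move on to the next lattice. Hence the initial energy, which is at most $\gamma^2$, is at least $T$.

On the other hand, the $t$-th output is nonexpansive for the maximum norm in the directions of the edges of $\Lambda_t$. If edges of different lattices are nearly orthogonal, then a given displacement is large in essentially only one of these norms, and the gain is close to $1$. ∎

The next two sections carry out this plan.

## 4 Frames and Energies

**Definition 4.1.** A *frame* of *scale* $\ell>0$ is a matrix $A=\ell B$, where $B$ is an orthogonal $d\times d$ matrix. A *move* on a frame either

- changes the signs of some columns, or
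- partitions the columns into pairs and replaces every pair $(a,b)$ with $(a+b,\,a-b)$.

A *chain* of length $T$ is a sequence of frames $A_t=\ell_tB_t$, for $1\le t\le T$, such that $\ell_1=1$ and each frame arises from its predecessor by finitely many moves. We put $\Lambda_t=A_t\mathbb Z^d$. The *overlap* of the chain is
$$\kappa=\max_{|h|=1}\Big(\sum_{t=1}^T\|B_t^\top h\|_\infty^2\Big)^{1/2}.$$

A move of the second kind turns a frame of scale $\ell$ into one of scale $\sqrt2\,\ell$. The new columns are always integer combinations of the old ones, so $\Lambda_1\supseteq\dots\supseteq\Lambda_T$.

Fix a chain. We also fix a translation-invariant mean $\mathbf M$ on $\Lambda_1\cong\mathbb Z^d$, that is, a positive linear functional on bounded real functions that is invariant under translations and satisfies $\mathbf M1=1$. For instance, one may take the limit of averages over growing boxes along a nonprincipal ultrafilter.

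**Definition 4.2.** Let $X$ be a map from $\Lambda_1$ to a Hilbert space, and put $\partial_vX(p)=X(p+v)-X(p)$. We say that $X$ has *bounded differences along $\Lambda_t$* if $\partial_vX$ is bounded for each $v\in\Lambda_t$. In this case, its *energy at level $t$* is
$$E_t(X)=\frac1{d\,\ell_t^2}\sum_{a\text{ column of }A_t}\mathbf M\,|\partial_aX|^2 .$$

The following is the averaged form of the argument in Example 3.1.

**Lemma 4.3.** *If $t<T$ and $X$ has bounded differences along $\Lambda_t$, then $E_{t+1}(X)\le E_t(X)$.*

Moves are flexible enough to make the frames of a chain incoherent:

**Lemma 4.4.** *Let $d\ge2$ be a power of $2$.*

1. *If $T\le d/\log_2d$, then there is a chain of length $T$ with $\kappa\le8$.*
2. *If $d$ is sufficiently large in terms of $T$, then there is a chain of length $T$ with $\kappa^2\le1+Td^{-1/4}$.*

## 5 Digit Operators

We now turn a chain into a causal operator. For $z\in\mathbb R^d$, put
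$$g_t(z)=\min\big\{\|B_t^\top z-\ell_tk\|_\infty \;\big|\; k\in\mathbb Z^d,\ k_1+\dots+k_d\text{ even}\big\}.$$
Then $0\le g_t\le\ell_t$, and for $z,z'\in\mathbb R^d$ and $k\in\mathbb Z^d$ we have
$$|g_t(z)-g_t(z')|\le\|B_t^\top(z-z')\|_\infty,\qquad g_t(A_tk)=\ell_t\cdot\big((k_1+\dots+k_d)\bmod2\big). \tag{5.1}$$
Given $\eta>0$, fix an $\eta$-Lipschitz curve $\alpha\colon\mathbb R\to\mathbb R^d$ that visits every point of $\Lambda_1$. Such a curve is obtained by enumerating $\Lambda_1$ and joining consecutive points at speed $\eta$.

**Definition 5.1.** The *digit operator* of the chain takes inputs $z\in\mathbb R^d$ at time $1$ and $c_t\in\mathbb R$ at times $t=2,\dots,T$. Its outputs are
$$F_1=g_1(z),\qquad F_t=g_t(z-\alpha(c_t))\quad(2\le t\le T).$$

**Proposition 5.2.** *The digit operator satisfies $\operatorname{Lip}(F)\le\sqrt{\kappa^2+\eta^2}$ and $\Gamma(F)\ge\sqrt T$.*

We may also feed in the coordinates of $z$ one at a time, producing output $0$ in the first $d-1$ steps. This gives the *scalar digit operator*, which has scalar inputs and outputs and horizon $d+T-1$. It satisfies the same two bounds: the gain is unchanged, and adding up the first $d$ instances of (2.2) turns a certificate for it into a certificate for $F$.

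**Example 5.3.** Take $d=T=2$, with $A_1$ the identity matrix and $A_2$ the frame with columns $(1,1)$ and $(1,-1)$. Then $\kappa^2=1+1/\sqrt2<2$. For small $\eta$, we obtain a causal operator $\mathbb R^3\to\mathbb R^3$ with three scalar steps such that $\operatorname{Lip}(F)<\sqrt2\le\Gamma(F)$.

**Remark 5.4.** The proof of the lower bound uses only that the storage $|\Delta x_t|^2$ is nonnegative, symmetric, and satisfies the quadrilateral inequality. It therefore applies equally when the states lie in a CAT(0) space, such as hyperbolic space, and the storage is the squared distance [2].

## 6 An Expressivity Criterion

A bound on the gain can always be written in the form (2.2) if arbitrary nonnegative storage functions are allowed. Indeed, following Willems [19], one can take the unspent budget
$$\sum_{s\le t}\big(\gamma^2|\Delta u_s|^2-|\Delta F_s|^2\big).$$
By Theorem 3.2, this invariant is too weak to be propagated by nonexpansive cells. As in the expressivity criterion of [5], the remedy is to propagate a stronger invariant. In the present setting the appropriate strengthening is a certificate, and it is necessary as well as sufficient.

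**Theorem 6.1 (Expressivity).** *For a causal operator $F$ on a compact product domain, the following are equivalent.*

1. *$F$ is a uniform limit of causal networks with ReLU activation.*
2. *$F$ is a pointwise limit of (possibly time-varying) state-space models having quadratic storage with bound $1$.*
3. *$\Gamma(F)\le1$.*

So $\Gamma(F)$ is exactly the least bound under which $F$ can be approximated, and no choice of cell or activation does better than ReLU. Note that (2.2) is linear in $\gamma^2$ and in the Gram matrices of the $x_t$. On a finite domain, $\Gamma(F)^2$ is therefore the value of a semidefinite program.

**Example 6.2.** In each of the following cases we have $\Gamma(F)=\operatorname{Lip}(F)$, so that the criterion yields universality.

1. $F$ is an affine map on the whole input space.
2. $F$ produces nonzero output only at the last step, as in sequence classification.
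3. $T=2$, and $U_1,U_2$ are compact intervals.

By the last item, the three scalar steps in Example 5.3 are the minimum possible.

## 7 Case Study: Time-Invariant Scalar Systems

The models used in system identification and control are time-invariant and have signals of fixed dimension. We show that the loss persists in this setting, even for signals of dimension one.

Inputs are now real sequences $u_1,u_2,\dots$, with the convention that $u_t=0$ for $t\le0$. An operator $G$ is *time-invariant with memory $N$* if $G_t(u)=f(u_{t-N+1},\dots,u_t)$ for a fixed function $f$. The gain and the certified gain of an operator on sequences are the suprema of the respective quantities over all finite horizons.

**Theorem 7.1.** *Let $N\ge4$.*

1. *Every time-invariant operator with memory $N$ and gain at most $1$ can be approximated, uniformly over all times and all inputs with values in $[-1,1]$, by time-invariant ReLU state-space models having quadratic storage with bound $\sqrt N$.*
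2. *There are a time-invariant operator $G$ with memory $N$ and gain at most $1$, and a number $\delta>0$, with the following property. If an operator has a $\gamma$-certificate and its first $N$ outputs are within $\delta$ of those of $G$ on $[-1,1]^N$, then*
$$\gamma>\frac1{60}\sqrt{N/\log_2N}.$$

The operator $G$ runs a scalar digit operator that is restarted whenever the input contains a large marker value. Markers are detected gradually, so that detection adds little to the gain.

Letting the memory grow, we find that finite certified gain is exceptional. Consider causal operators on $[-1,1]$-valued sequences that vanish at $0$ and have finite gain. These form a Banach space with norm $\operatorname{Lip}$. Let $\mathcal F$ be the closure in this space of the time-invariant operators with finite memory.

**Corollary 7.2.** *The operators of finite certified gain form a meagre subset of $\mathcal F$. In particular, some time-invariant operator of gain $1$ is not a pointwise limit of models having quadratic storage with a common finite bound.*

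**Remark 7.3 (Passivity).** The same obstruction applies to incremental passivity. Scale the operator of Example 5.3 so that $\operatorname{Lip}(F)<1<\Gamma(F)$, and put $v=u+F(u)$ and $i=u-F(u)$. By the contraction principle, applied to each initial segment, $u\mapsto v$ is a bijection with causal inverse. The causal operator $v\mapsto i$ is incrementally passive, because
$$\Delta v_t\,\Delta i_t=|\Delta u_t|^2-|\Delta F_t|^2$$
has nonnegative partial sums. However, no realization of it satisfies $|\Delta x_t|^2-|\Delta x_{t-1}|^2\le\Delta v_t\,\Delta i_t$, since this would be a $1$-certificate for $F$. So, in contrast to the linear case, incremental passivity does not imply the existence of a realization with quadratic storage.

## 8 Conclusions

We have shown that universality of Lipschitz-certified networks does not extend from feedforward to causal models. The worst-case loss on $T$ steps is exactly $\sqrt T$, and it is shared by all architectures that rely on quadratic storage. Within this limitation, causal ReLU networks are as expressive as possible. Both results parallel the approach of [5], in which next-step operators are first shown to obey a law that the target violates, and expressivity is then recovered from a stronger inductive invariant.

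For scalar signals, our upper and lower bounds still differ by a factor $O(\sqrt{\log N})$, which we have not been able to remove. Moreover, digit operators involve exponentially separated scales, so the tolerance $\delta$ in our results decreases rapidly with the horizon; the trade-off between accuracy and certified gain remains to be determined. Finally, Remark 5.4 shows that a universal certified recurrent architecture will need storage functions that violate the quadrilateral inequality. It would be of interest to find a tractable class of these.

## A Appendix: Further Details and Proofs

### A.1 Details for Section 2 (Preliminaries)

**Details for Example 2.3.2.** We give $1$-certificates for the two kinds of layers, and then for composites.

For an activation, (2.2) holds with all $x_t$ constant.

For an affine layer with linear part $W$, let $W_t$ be the submatrix formed by the first $t$ block rows and columns. Then $\|W_t\|\le1$, so we can put $x_t=(I-W_t^\top W_t)^{1/2}u_{\le t}$. Since $W$ is block lower triangular,
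$$|\Delta x_t|^2=\sum_{s\le t}\big(|\Delta u_s|^2-|\Delta F_s|^2\big),$$
and (2.2) holds with equality.

Finally, let $x$ and $x'$ be $1$-certificates for $F$ and $G$, respectively. Then $u\mapsto(x_t(u),x'_t(F(u)))$ depends only on $u_{\le t}$. Adding the two instances of (2.2) cancels $|\Delta F_t|^2$, and shows that these maps form a $1$-certificate for $G\circ F$. ∎

**Proof of Lemma 2.4.** Fix $u^\circ\in U$. The pairs $(V,\delta)$ with $u^\circ\in V$ and $0<\delta\le1$ form a directed set, with $V$ increasing and $\delta$ decreasing. For each pair, choose $G$ and a certificate $x$ as in the hypothesis, and translate so that $x_t(u^\circ)=0$. Summing (2.2) gives $|x_t(u)|\le(\gamma+1)|u-u^\circ|$.

For fixed $u,u'\in U$, the numbers $\langle x_t(u),x_t(u')\rangle$ are therefore eventually defined and bounded. Let $k_t(u,u')$ be their limit along an ultrafilter that contains all tails of the directed set. Then $k_t$ is a positive semidefinite kernel that depends only on the first $t$ steps of its arguments. Hence $k_t(u,u')=\langle\bar x_t(u),\bar x_t(u')\rangle$ for a Hilbert space valued map $\bar x_t$ that depends only on $u_{\le t}$, and $\bar x_0=0$.

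Each instance of (2.2) is a non-strict inequality between finitely many inner products, output values, and $\gamma+\delta$. It thus passes to the limit, and $\bar x$ is a $\gamma$-certificate for $F$. ∎

### A.2 Details for Section 3 (The Cost of Causality)

**Proof of Theorem 3.2.** For the first claim, assume that $L=\operatorname{Lip}(F)$ is finite, and put $x_t=L\sqrt{T-t}\;u_{\le t}$. By causality, $|\Delta F_t|\le L|\Delta u_{\le t}|$. Therefore
$$|\Delta x_t|^2+|\Delta F_t|^2\le L^2(T-t+1)|\Delta u_{\le t}|^2\le|\Delta x_{t-1}|^2+TL^2|\Delta u_t|^2 .$$

For the second claim, take a chain as in Lemma 4.4.2, with $d$ so large and $\eta$ so small that $1+Td^{-1/4}+\eta^2\le(1+\varepsilon)^2$. Then apply Proposition 5.2. ∎

**Proof of Corollary 3.3.** Choose $\varepsilon$ such that $(1+\varepsilon)\gamma<\sqrt T$, and divide the operator of Theorem 3.2.2 by $1+\varepsilon$. The result is nonexpansive and has no $\gamma$-certificate. By Lemma 2.4, there are a finite product $V$ and $\delta>0$ such that no operator with a $\gamma$-certificate is within $\delta$ of it on $V$. Rescale the operator, together with $V$ and $\delta$, so that $V$ lies in the cube. ∎

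### A.3 Details for Section 4 (Frames and Energies)

**Proof of Lemma 4.3.** For $v\in\Lambda_t$, put $D(v)=\mathbf M|\partial_vX|^2$. Translation invariance gives $D(-v)=D(v)$. For $a,b\in\Lambda_t$, apply the quadrilateral inequality to
$$X(p),\quad X(p+a),\quad X(p+a+b),\quad X(p+b),$$
and take the mean over $p$. Again by translation invariance, we obtain
$$D(a+b)+D(a-b)\le2D(a)+2D(b).$$

Now consider the quantity $\ell^{-2}\sum_aD(a)$, where $a$ ranges over the columns of a frame of scale $\ell$ with columns in $\Lambda_t$. A move of the first kind leaves this quantity unchanged. A move of the second kind doubles $\ell^2$ and at most doubles the sum, so it does not increase the quantity. All frames between $A_t$ and $A_{t+1}$ have their columns in $\Lambda_t$, and the claim follows. ∎

**Proof of Lemma 4.4.** Let $d=2^k$, and let $H$ be the $k$-fold Kronecker power of $H_2=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Then $H$ is symmetric, has entries $\pm1$, and satisfies $H^2=dI$. It is the product of $k$ matrices of the form $I\otimes H_2\otimes I$, so multiplying a frame by $H$ on the right amounts to $k$ moves of the second kind.

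Let $S_1,\dots,S_T$ be diagonal matrices with independent uniform signs on the diagonal, and put
$$B_t=S_tH/\sqrt d,\qquad A_t=d^{\,t-1}B_t .$$
Then $A_{t+1}=A_tHS_tS_{t+1}H$, so the $A_t$ form a chain for every choice of signs.

Write $b_{t,i}$ for the $i$-th column of $B_t$. For a *selection* $\iota\in\{1,\dots,d\}^T$, let $M_\iota$ be the $d\times T$ matrix with columns $b_{t,\iota(t)}$. Since
$$\sum_t\|B_t^\top h\|_\infty^2=\max_\iota|M_\iota^\top h|^2,$$
we have $\kappa=\max_\iota\|M_\iota\|$.

*Claim 1.* For fixed $\iota$, the entries of $M_\iota$ are independent and uniform on $\{\pm1/\sqrt d\}$. By Hoeffding's inequality, fixed unit vectors $h,w$ satisfy $\langle h,M_\iota w\rangle>4$ with probability at most $e^{-8d}$.

The unit spheres of $\mathbb R^d$ and $\mathbb R^T$ have $\frac14$-nets of sizes at most $9^d$ and $9^T$. Moreover, $\|M_\iota\|$ is at most twice the maximum of $\langle h,M_\iota w\rangle$ over these nets [17, Chapter 4]. Our assumption gives $T\le d$ and $d^T\le2^d$. Hence $\kappa>8$ has probability at most
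$$d^T\,9^{d+T}e^{-8d}\le(162\,e^{-8})^d<1 .$$

*Claim 2.* For $s\ne t$, the inner product $\langle b_{s,i},b_{t,j}\rangle$ is an average of $d$ independent uniform signs. By Hoeffding's inequality, its absolute value exceeds $d^{-1/4}$ with probability at most $2e^{-\sqrt d/2}$. There are at most $T^2d^2$ such inner products, so for large $d$ some choice of signs bounds all of them by $d^{-1/4}$. Then every $M_\iota^\top M_\iota$ has unit diagonal and off-diagonal entries of absolute value at most $d^{-1/4}$. Its norm is thus at most $1+Td^{-1/4}$. ∎

### A.4 Details for Section 5 (Digit Operators)

**Details on the functions $g_t$.** The function $g_t$ is the distance to a set, measured in the norm $\|B_t^\top\cdot\|_\infty$. This gives the first part of (5.1).

Every point of $\mathbb R^d$ is within maximum distance $1$ of an integer vector with even coordinate sum: round all coordinates, and if necessary replace the first by an adjacent integer that is within distance $1$ of the original coordinate. Hence $g_t\le\ell_t$. Distinct integer vectors have maximum distance at least $1$, and this gives the second part of (5.1).

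**Proof of Proposition 5.2.** *Gain.* By (5.1), we have $|\Delta F_1|\le\|B_1^\top\Delta z\|_\infty$, and
$$|\Delta F_t|\le\|B_t^\top\Delta z\|_\infty+\eta|\Delta c_t|\qquad(t\ge2).$$
The triangle inequality in $\mathbb R^T$ and the Cauchy–Schwarz inequality give
$$|\Delta F|\le\kappa|\Delta z|+\eta|\Delta c|\le\sqrt{\kappa^2+\eta^2}\;|\Delta(z,c)| .$$

*Certified gain.* Let $x$ be a $\gamma$-certificate. For each $t\ge2$ and each coset $C\in\Lambda_1/\Lambda_t$, choose a real number $c(C)$ such that $\alpha(c(C))\in C$. For $p\in\Lambda_1$, put
$$u(p)=\big(p,\ c(p+\Lambda_2),\ \dots,\ c(p+\Lambda_T)\big),\qquad X_t(p)=x_t(u(p)),\qquad Y_t(p)=F_t(u(p)).$$

Let $v\in\Lambda_t$. As the lattices are nested, the inputs $u(p+v)$ and $u(p)$ agree at times $2,\dots,t$, and they differ by $v$ at time $1$. Summing (2.2) up to time $t$ therefore gives $|\partial_vX_t|\le\gamma|v|$. So $X_t$ has bounded differences along $\Lambda_t$, and hence also along $\Lambda_{t+1}$ if $t<T$. The individual instances of (2.2) read
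$$|\partial_vX_1|^2+|\partial_vY_1|^2\le\gamma^2|v|^2\qquad(v\in\Lambda_1), \tag{A.1}$$
$$|\partial_vX_t|^2+|\partial_vY_t|^2\le|\partial_vX_{t-1}|^2\qquad(t\ge2,\ v\in\Lambda_t). \tag{A.2}$$

Next, let $a$ be the $i$-th column of $A_t$. By the choice of $c$, the argument of $g_t$ in $Y_t(p)$ has the form $A_tk$ with $k\in\mathbb Z^d$. The argument in $Y_t(p+a)$ is then $A_t(k+e_i)$. By (5.1), it follows that $|\partial_aY_t|=\ell_t$ everywhere.

Now take means in (A.1) and (A.2), sum over the columns of the respective frame, and divide by $d\ell_t^2$. Using Lemma 4.3 in the last step, we obtain
$$E_1(X_1)+1\le\gamma^2,\qquad E_t(X_t)+1\le E_t(X_{t-1})\le E_{t-1}(X_{t-1})\quad(t\ge2).$$
By induction, $0\le E_T(X_T)\le\gamma^2-T$. ∎

**Details for Example 5.3.** For every selection, the two columns of $M_\iota$ are unit vectors with inner product $\pm1/\sqrt2$. The largest eigenvalue of $M_\iota^\top M_\iota$ is thus $1+1/\sqrt2$.

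### A.5 Details for Section 6 (An Expressivity Criterion)

**Proof of Theorem 6.1.** Each of the first two conditions implies the third, by Example 2.3 and Lemma 2.4.

Conversely, suppose that $\Gamma(F)\le1$. By Lemma 2.4, $F$ has a $1$-certificate $x$. Given $\varepsilon>0$, choose a finite product $V\subseteq U$ such that every point of $U$ is within $\varepsilon$ of $V$. On $V$, each $x_t$ takes values in a finite-dimensional space. By (2.2), the assignment
$$(x_{t-1}(u),u_t)\mapsto(x_t(u),F_t(u))\qquad(u\in V)$$
is a well-defined nonexpansive map on a finite set. By Kirszbraun's theorem and Theorem 2.5, it is approximated there within $\varepsilon/T$ by a ReLU network $\varphi_t$ whose weight matrices have norm at most $1$.

Let $G$ be the operator computed by the state-space model with initial state $x_0$ and cells $\varphi_t$. As the cells are nonexpansive, this model has quadratic storage with bound $1$.

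To estimate the error, let $\Psi_t$ be the map that applies $\varphi_t$ to the current state and to $u_t$, and leaves earlier outputs and later inputs unchanged. Then $G$ is obtained from $\Psi_T\circ\dots\circ\Psi_1$ by supplying $x_0$ and discarding the final state. Each $\Psi_t$ is nonexpansive, so the errors of the $T$ stages at most add up, and $|G-F|\le\varepsilon$ on $V$. Both $G$ and $F$ are nonexpansive, so $|G-F|\le3\varepsilon$ on $U$. This proves the second condition.

For the first condition, it remains to realize $G$ on $U$ by a causal network. Place all neurons of $\varphi_t$ in block $t$. Keep each unused input and each completed output in its own block. These values are bounded on $U$, so they can be passed through ReLU unchanged by adding a large bias and subtracting it afterwards. Up to reordering of coordinates, every weight matrix of $\Psi_t$ is the direct sum of a weight matrix of $\varphi_t$ and an identity matrix. It has norm at most $1$, and never connects a block to an earlier one. Both properties are preserved when adjacent affine maps are composed. ∎

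**Details for Example 6.2.** By homogeneity, it suffices to give a $1$-certificate when $\operatorname{Lip}(F)\le1$. The affine case was treated in Section A.1. In the second case, take $x_t=u_{\le t}$ for $t<T$, and $x_T=0$.

In the third case, write $g=F_1$, and put $x_2=0$ and
$$x_1(s)=\int_{\min U_1}^s\sqrt{1-|g'|^2}.$$
The curve $(x_1,g)$ has unit speed almost everywhere, which gives (2.2) for $t=1$.

For $t=2$, consider inputs $(s,r)$ and $(s',r')$. The case $s=s'$ is immediate, so let $s<s'$. Divide $[s,s']$ into equal parts at points $s_j$, and put
$$\lambda_j=\big((s_{j+1}-s_j)^2-|g(s_{j+1})-g(s_j)|^2\big)^{1/2},\qquad\lambda=\sum_j\lambda_j .$$
Move from $r$ to $r'$ in steps $\rho_j$ proportional to the $\lambda_j$, or in equal steps if $\lambda=0$. Since $F$ is nonexpansive, $F_2$ changes by at most $(\lambda_j^2+\rho_j^2)^{1/2}$ in step $j$. Summing over $j$ gives $|\Delta F_2|^2\le\lambda^2+|r-r'|^2$.

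As the mesh tends to $0$, the averages of $g'$ over the parts converge to $g'$ in $L^1$. Hence $\lambda\to x_1(s')-x_1(s)$, which yields (2.2) for $t=2$. ∎

### A.6 Details for Section 7 (Case Study: Time-Invariant Scalar Systems)

**Proof of Theorem 7.1.** *Claim 1.* The function $f$ defining the operator is nonexpansive, as one sees by comparing the outputs at time $N$. By Theorem 2.5, it can be approximated uniformly on $[-1,1]^N$ by a nonexpansive ReLU network. Apply this network to the current input and to a shift register that holds the previous $N-1$ inputs. Use the quadratic storage
$$Q_t=\sum_{j=0}^{N-2}(N-1-j)\,|\Delta u_{t-j}|^2 .$$
Then
$$Q_t+|\Delta y_t|^2\le\sum_{j=0}^{N-1}(N-j)\,|\Delta u_{t-j}|^2=Q_{t-1}+N|\Delta u_t|^2 .$$

*Claim 2.* Let $d$ be the largest power of $2$ that is at most $N/2$. Put $T=\lfloor d/\log_2d\rfloor$ and $n=d+T-1$. Then $n+1\le N$ and $T\ge N/(8\log_2N)$.

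Let $F\colon\mathbb R^n\to\mathbb R^n$ be the scalar digit operator for a chain as in Lemma 4.4.1, with $\eta=1$. Then $\operatorname{Lip}(F)\le9$ and $\Gamma(F)\ge\sqrt T$, and all outputs lie in $[0,\ell]$, where $\ell=\ell_T$. By Lemma 2.4, there is a finite product $V$ such that $\Gamma(F|_V)>\sqrt T/2$. Choose $K>0$ with $V\subseteq[-K,K]^n$.

For a sequence $q$ in $[0,1]$ that vanishes at times $t\le0$, put
$$\Phi_t(q,u)=\sum_{j=1}^n q_{t-j}\prod_{i=t-j+1}^{t}(1-q_i)\;F_j(u_{t-j+1},\dots,u_t).$$
We bound the dependence of $\Phi$ on $u$ and on $q$ separately, on an arbitrary finite horizon.

Suppose first that $q$ takes values in $\{0,1\}$, and call the times $t$ with $q_t=1$ *markers*. Then $\Phi(q,\cdot)$ runs $F$ on the inputs that follow each marker, for $n$ steps or until the next marker, and outputs $0$ elsewhere. These stretches are disjoint and $F$ is causal, so
$$|\Phi(q,u)-\Phi(q,u')|\le9\,|u-u'| . \tag{A.3}$$
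Each $\Phi_t$ is affine in each $q_i$ separately. For general $q$, the value $\Phi(q,u)$ is therefore the expectation of $\Phi(\xi,u)$, where the $\xi_i$ are independent Bernoulli variables with means $q_i$. Hence (A.3) holds for all $q$, and $0\le\Phi_t\le\ell$.

Since $\Phi_t$ is separately affine, takes values in $[0,\ell]$, and depends only on $q_{t-n},\dots,q_t$, we also have
$$|\Phi_t(q,u)-\Phi_t(q',u)|\le\ell\sum_{i=t-n}^t|q_i-q_i'| .$$
By the Cauchy–Schwarz inequality, this implies
$$|\Phi(q,u)-\Phi(q',u)|\le\ell(n+1)\,|q-q'| . \tag{A.4}$$

Now put $K'=K+\ell(n+1)$. Let $\chi\colon\mathbb R\to[0,1]$ be $0$ below $K$, be $1$ above $K'$, and be affine in between. Define
$$G(u)=\tfrac1{10}\,\Phi\big((\chi(u_t))_t,\ u\big).$$
Then $G$ is time-invariant with memory $n+1\le N$, and $G(0)=0$. By (A.3) and (A.4), its gain is at most $1$.

For $v\in V$, the first $n+1$ outputs of $G$ on the input $(K',v)$ are $(0,F(v)/10)$. The first input is the same for all $v$, so any certificate for $G$ on $[-K',K']^N$ restricts to a certificate for $F/10$ on $V$. The certified gain of $G$ on this cube thus exceeds
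$$\frac{\sqrt T}{20}\ \ge\ \frac1{20}\sqrt{\frac N{8\log_2N}}\ >\ \frac1{60}\sqrt{N/\log_2N}.$$
Rescale $G$ so that the cube becomes $[-1,1]^N$. Lemma 2.4 then provides the required $\delta$. ∎

**Proof of Corollary 7.2.** We first show that $\Gamma$ is subadditive. Let $x$ be a $\gamma$-certificate for $F$ and $x'$ a $\gamma'$-certificate for $F'$, where $\gamma,\gamma'>0$. Put $a=1+\gamma'/\gamma$ and $a'=1+\gamma/\gamma'$. Then
$$|\Delta F_t+\Delta F'_t|^2\le a|\Delta F_t|^2+a'|\Delta F'_t|^2,\qquad a\gamma^2+a'\gamma'^2=(\gamma+\gamma')^2 .$$
So $(\sqrt a\,x_t,\sqrt{a'}\,x'_t)$ is a $(\gamma+\gamma')$-certificate for $F+F'$.

It follows that the sets $C_k=\{F\in\mathcal F\mid\Gamma(F)\le k\}$, for $k\in\mathbb N$, are convex and symmetric. They are closed by Lemma 2.4, because convergence in $\mathcal F$ implies pointwise convergence on every finite horizon.

If some $C_k$ had an interior point, then it would contain a ball around $0$, and $\Gamma$ would be bounded on the unit ball of $\mathcal F$. This contradicts Theorem 7.1.2, whose operators lie in that ball. So every $C_k$ is nowhere dense, and their union is meagre.

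By Baire's theorem, some $F\in\mathcal F$ has $\Gamma(F)=\infty$, and we may normalize its gain to $1$. Being a limit of time-invariant operators, $F$ is time-invariant. By Lemma 2.4 and Example 2.3.1, it is not a pointwise limit of models having quadratic storage with a common finite bound. ∎
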